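\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Cb}{\mathscr{C}_b}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\gammab}{\boldsymbol{\gamma}}
\DeclareMathOperator*{\argmin}{argmin}

\title{From Nash to Cournot--Nash equilibria via best responses}
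\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$-player games with independent random types, pairwise interactions and lower semi-continuous costs on Polish spaces. Machado, Mazanti and Pfeiffer used $\Gamma$-convergence to show that Nash equilibria of these games converge to Cournot--Nash equilibria, in open and in closed loop. Their result covers minimizers of the potential and, when the interaction is bounded and continuous, all Nash equilibria. We give a shorter proof under the same hypotheses. The two information structures are treated as a single deterministic game. Arbitrary equilibria are handled by one best-response inequality and the ordinary law of large numbers, and minimizers by Fatou's lemma. No $\Gamma$-convergence theorem, characterization by critical points, or law of large numbers for $U$-statistics is needed. An appendix gives a short proof of the $\Gamma$-convergence theorems as well.
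\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns $N$-player games whose players are drawn at random and interact in pairs. Its aim is a short proof of the theorem of Machado, Mazanti and Pfeiffer~\cite{MMP} on the limits of their Nash equilibria as $N\to\infty$.

Types belong to a Polish space $\X$ and actions to a Polish space $\Y$. If player $i$ has type $x_i$ and the actions are $y_1,\dots,y_N$, then player $i$ pays
\begin{equation}\label{eq:game}
 c(x_i,y_i)+L(y_i)+\frac2N\sum_{j\ne i}H(y_i,y_j).
\end{equation}
Mixed strategies are allowed. The types are the first $N$ terms of an i.i.d.\ sequence $(X_i)_{i\in\N}$ with law $\mu$, defined on a probability space $(\Omega,\mathcal F,\mathbb P)$. In \emph{closed loop}, the game is played after the whole sample has been revealed. In \emph{open loop}, each player commits beforehand to a rule depending only on their own type, and pays the expectation of~\eqref{eq:game}.

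In the limit game, a player of type $x$ who chooses $y$ against a distribution of actions $\nu\in\PP(\Y)$ pays
\[
 \Phi(x,y,\nu)=\ell(x,y)+2\int_\Y H(y,y')\dd\nu(y'),
 \qquad\text{where }\ell(x,y)=c(x,y)+L(y).
\]
We set $\Z=\X\times\Y$, call the elements of $\PP(\Z)$ \emph{plans}, and write $\PP_m(\Z)$ for the set of plans with first marginal $m$. When a measure on $\Z$ appears in place of a measure on $\Y$, its second marginal is meant. The following notion goes back to Mas-Colell~\cite{MC}.

\begin{definition}
A plan $\gamma\in\PP_\mu(\Z)$ is a \emph{Cournot--Nash equilibrium} if
\[
 \Phi(x,y,\gamma)=\varphi(x,\gamma)\quad\text{for $\gamma$-a.e.\ }(x,y),
 \qquad\text{where }\varphi(x,\gamma)=\inf_{y'\in\Y}\Phi(x,y',\gamma).
\]
Its \emph{social cost} is $\Sc(\gamma)=\int\Phi(x,y,\gamma)\dd\gamma(x,y)$.
\end{definition}

\subsection{Contributions of this work}

The main result of~\cite{MMP}, Theorems~4.7 and~4.13 there, has two parts. First, even for a singular kernel $H$, the Nash equilibria that minimize the potential of the game have a subsequence converging to a Cournot--Nash equilibrium. Second, if $H$ is bounded and continuous, the limit of any convergent sequence of Nash equilibria is a Cournot--Nash equilibrium. In closed loop, both hold outside a single null event. We are guided by the following question.
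\begin{quote}\em
How much variational structure, and how much probability theory, do these conclusions require?
\end{quote}
We prove them in Theorems~\ref{thm:open} and~\ref{thm:closed}, using three observations.

\begin{enumerate}[leftmargin=*]
\item Both information structures are instances of one deterministic game, in which player $i$ chooses a plan with a prescribed first marginal. That marginal is $\mu$ in open loop and $\delta_{X_i}$ in closed loop.
\item At a Nash equilibrium, the average cost is at most the average of $\varphi$. The first quantity is lower semi-continuous along the sequence. For the second, $\varphi(x,\cdot)$ is an infimum of continuous functions when $H\in\Cb$, hence upper semi-continuous. It is therefore enough to apply the law of large numbers to countably many upper envelopes of $\varphi$.
\item For minimizers, one competitor with the right \emph{expected} energy suffices. Fatou's lemma and the deterministic lower bound then give the almost sure statement.
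\end{enumerate}

The proof in~\cite{MMP} is, to our knowledge, the only earlier one under these hypotheses. It uses a characterization of equilibria as critical points, Prokhorov's theorem for random measures, and two $\Gamma$-convergence theorems. The closed-loop one rests in turn on a density argument and on a strong law for $U$-statistics, obtained from backward martingales and the Hewitt--Savage law. Our proof of the convergence of equilibria uses none of these. Besides the law of large numbers, it relies only on the textbook facts listed in Section~\ref{sec:prelim}.

The $\Gamma$-convergence theorems \cite[Theorems~4.6 and~4.12]{MMP} are of interest in themselves, so we prove them too, in Appendix~\ref{app}. No result of~\cite{MMP} is assumed anywhere. The theorems are due to its authors, and our contribution is the proof.

\subsection{Related work}

\subsubsection*{Convergence of Nash equilibria}
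Limit theorems for large games go back to Green~\cite{Green} and Housman~\cite{Housman}. Blanchet and Carlier~\cite{BC14} treat Lipschitz costs. Lacker and Ramanan~\cite{LR} treat i.i.d.\ types, with a compact action space, a bounded continuous cost and continuously varying constraints. Passing to the limit in averaged Nash inequalities is the usual method in this subject, and it also appears in the proof of \cite[Theorem~4.7]{MMP}. What must be added here is a way of doing so when $c$ is only lower semi-continuous.

\subsubsection*{Potential games}
Minimizers of a potential are equilibria in finite games~\cite{MS} and, under suitable hypotheses, in nonatomic ones~\cite{BC16,SS,MPS}. Proposition~\ref{prop:min} is \cite[Theorem~3.6]{MMP}. We use the same perturbation, but apply it only where it lowers the cost, so that no limit has to be taken under an integral.

\subsubsection*{Laws of large numbers}
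Taking suprema over a countable base of neighborhoods is Wald's device~\cite{Wald} for the consistency of maximum likelihood. It also underlies the epigraphical laws of large numbers in~\cite{AW,Hess}. Testing a discrete pair energy on an independent sample is classical; see for instance~\cite{DLR,GZ}. Lemma~\ref{lem:random} is a version of \cite[Lemma~4.3]{MMP}. The appendix keeps the sampling and density strategy of~\cite{MMP} and uses Berk's observation~\cite{Berk} that $U$-statistics are backward martingales.

\subsection{Examples}
Lower semi-continuous costs cover Lagrangian mean field games~\cite{SS,MPS}, where $y$ is a trajectory and $c(x,y)$ is $0$ or $+\infty$ according to whether $y$ starts at $x$.

For such irregular costs, narrow convergence of the empirical distribution of types is not enough. Let $\mu$ be Lebesgue measure on $\X=[0,1]$ and let $K\subset[0,1]$ be closed, nowhere dense and of positive measure. Take $\Y=\{0,1\}$, $L=H=0$, $c(x,0)=1$ and $c(x,1)=2\cdot\mathbf 1_{\X\setminus K}(x)$. Along an equidistributed sequence of types avoiding $K$, every player chooses $0$. The limit $\mu\otimes\delta_0$ is not an equilibrium, since types in $K$ prefer $1$. Condition~\eqref{eq:lln} below excludes such sequences.

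\subsection{Organization of this paper}
Section~\ref{sec:prelim} collects the measure theory we need. Section~\ref{sec:potential} states the hypotheses and studies the limit game. Section~\ref{sec:conv} proves the convergence theorems, and Section~\ref{sec:concl} comments on the scope of the argument. Appendix~\ref{app} deals with $\Gamma$-convergence.

\section{Preliminaries in measure theory}\label{sec:prelim}

Statements about sequences indexed by $N$ hold, with the same proofs, when $N$ runs over any infinite subset of $\N$. We use this without further mention.

\subsection{Narrow convergence and measurable selections}
Let $S$ be a Polish space. For finite positive Borel measures on $S$, narrow convergence $\alpha_n\wto\alpha$ means convergence of the integrals of all $f\in\Cb(S)$. For the first three facts below, see \cite[Chapter~5]{AGS} and \cite[Chapter~1]{Bill}. The fourth is the selection theorem of Kuratowski and Ryll-Nardzewski~\cite{KRN}.

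\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} The space $\PP(S)$ is separable and metrizable, and convergence in it can be tested on a fixed countable subset of $\Cb(S)$. A subset of $\PP(S)$ is relatively compact if and only if it is tight.
\item\label{F2} The product of two probability measures depends continuously on the factors. If $\alpha_n\wto\alpha$ and $f\colon S\to[0,+\infty]$ is lower semi-continuous (l.s.c.), then $\int f\dd\alpha\le\liminf_n\int f\dd\alpha_n$.
\item\label{F3} The elements of $\PP_m(\Z)$ are the measures $m\otimes\nu^x=\int\delta_x\otimes\nu^x\dd m(x)$, where $(\nu^x)_{x\in\X}$ is a Borel family in $\PP(\Y)$.
\item\label{F4} Let $M(x)\subset\Y$ be nonempty and closed for each $x\in\X$. If $\{x:M(x)\cap K\ne\emptyset\}$ is Borel for every closed $K\subset\Y$, there is a Borel map $T$ with $T(x)\in M(x)$ for all $x$.
\end{enumerate}

\subsection{Random probability measures}
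A random probability measure is a measurable map $\gammab\colon\Omega\to\PP(S)$, up to almost sure equality. Its expectation is the measure $B\mapsto\E[\gammab(B)]$. Convergence $\gammab_N\to\gammab$ in the \emph{narrow topology of random measures} means that
\[
 \E\int f(\omega,s)\dd\gammab_N(s)\longrightarrow\E\int f(\omega,s)\dd\gammab(s)
\]
whenever $f$ is measurable in $\omega$, bounded and continuous in $s$, and $\E\sup_s|f(\omega,s)|<\infty$.

\begin{lemma}\label{lem:random}
For each $N$, let $\gammab_N$ be the average of $N$ independent random probability measures.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\E\gammab_N\wto\gamma$, then $\gammab_N\wto\gamma$ almost surely, and $\gammab_N\to\gamma$ in the narrow topology of random measures.
\item If $\gammab_N\to\gammab$ in the latter topology, then $\E\gammab_N\wto\E\gammab$, and $\gammab=\E\gammab$ almost surely.
\end{enumerate}
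\end{lemma}

\begin{proof}
(i) For $f\in\Cb(S)$, the variable $D_N=\int f\dd(\gammab_N-\E\gammab_N)$ is an average of $N$ independent centered variables bounded by $2\|f\|_\infty$. Hence $\E D_N^4\le48\|f\|_\infty^4/N^2$, so $\sum_ND_N^4<\infty$ and $D_N\to0$ almost surely. The countable family of~\ref{F1} gives the first claim, and dominated convergence gives the second.

(ii) Deterministic test functions give $\E\gammab_N\wto\E\gammab$. By (i), $\E\gammab$ is then also a limit of $\gammab_N$. Testing both limits against $\mathbf 1_A(\omega)f(s)$, for $A\in\mathcal F$ and $f$ in the countable family, shows that they agree almost surely.
\end{proof}

In particular, $\mu_N=\frac1N\sum_{i\le N}\delta_{X_i}\wto\mu$ almost surely.

\section{Best responses and potential structure}\label{sec:potential}

Write $\Hc(\alpha,\beta)=\iint H(y,y')\dd\alpha(y)\dd\beta(y')$. The potential of the limit game and its social cost are
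\[
 \J(\gamma)=\int\ell\dd\gamma+\Hc(\gamma,\gamma),
 \qquad
 \Sc(\gamma)=\int\ell\dd\gamma+2\Hc(\gamma,\gamma).
\]
We work under the hypotheses of \cite[Theorems~4.7 and~4.13]{MMP}. The first two are in force throughout.

\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} The functions $c$, $L$, $H$ are l.s.c.\ with values in $[0,+\infty]$, and $H$ is symmetric.
\item\label{H2} The set $\{L\le t\}$ is compact for every $t<\infty$.
\item\label{H3} The value $\J_*=\inf_{\PP_\mu(\Z)}\J$ is finite.
\item\label{H4} For each $n\in\N$ there are $C_n<\infty$ and a Borel family $(\nu_n^y)_{y\in\Y}$ in $\PP(\Y)$ such that
\[
 \Hc(\nu_n^y,\nu_n^{y'})\le C_n\bigl(1+L(y)+L(y')\bigr)\quad\text{for all }y,y'\in\Y,
\]
and $\int\Phi(x,y',\nu)\dd\nu_n^y(y')\to\Phi(x,y,\nu)$ as $n\to\infty$ whenever $\Phi(x,y,\nu)<\infty$.
\end{enumerate}

If $H$ is bounded, \ref{H4} holds with $\nu_n^y=\delta_y$. The measure $\mu$ is also taken atomless in~\cite{MMP}; we use this only to state the results of the appendix.

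By~\ref{H2} and Markov's inequality, a family of plans is tight as soon as
\begin{equation}\label{eq:tight}
 \text{its first marginals are tight and }\int L\dd\gamma\text{ is bounded on it.}
\end{equation}
Together with~\ref{F2}, this shows that $\J_*$ is attained under~\ref{H3}.

\begin{lemma}\label{lem:br}
For every plan $\gamma$, the function $\varphi(\cdot,\gamma)$ is l.s.c., and there is a Borel map $T\colon\X\to\Y$ such that $\Phi(x,T(x),\gamma)=\varphi(x,\gamma)$ for all $x$. We call $T$ a \emph{best response} to $\gamma$.
\end{lemma}

\begin{proof}
The function $F=\Phi(\cdot,\cdot,\gamma)$ is l.s.c.\ by Fatou's lemma, and $F\ge L$. For $K\subset\Y$ nonempty and closed, the infimum $\varphi_K(x)=\inf_{y\in K}F(x,y)$ is therefore attained. Thus $\{\varphi_K\le t\}$ is the projection on $\X$ of a closed subset of $\X\times\{L\le t\}$. It is closed because the second factor is compact, so $\varphi_K$ is l.s.c. The nonempty closed set $\argmin F(x,\cdot)$ meets $K$ exactly when $\varphi_K(x)=\varphi_\Y(x)$. This is a Borel condition, and~\ref{F4} applies.
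\end{proof}

\begin{proposition}\label{prop:min}
Under \ref{H3} and \ref{H4}, every minimizer $\gamma$ of $\J$ over $\PP_\mu(\Z)$ is a Cournot--Nash equilibrium of finite social cost.
\end{proposition}

\begin{proof}
Let $F=\Phi(\cdot,\cdot,\gamma)$ and let $T$ be a best response to $\gamma$. Then
\[
 \int L\circ T\dd\mu\le\int\varphi(x,\gamma)\dd\mu(x)\le\int F\dd\gamma=\Sc(\gamma)\le2\J_*.
\]
By~\ref{H4}, $F_n(x)=\int F(x,y')\dd\nu_n^{T(x)}(y')$ tends to $\varphi(x,\gamma)$ for $\mu$-a.e.\ $x$. So it suffices to show, for each fixed $n$, that $A=\{(x,y):F_n(x)<F(x,y)\}$ is $\gamma$-negligible.

Let the players in $A$ switch to $\nu_n^{T(x)}$. This gives the plan
\[
 \sigma=\gamma|_{\Z\setminus A}+\rho\in\PP_\mu(\Z),
 \qquad
 \rho=\int_A\delta_x\otimes\nu_n^{T(x)}\dd\gamma(x,y).
\]
We have $\int F\dd\sigma=\int\min(F,F_n)\dd\gamma<\infty$, so $\int\ell\dd\sigma$ and $\Hc(\sigma,\gamma)$ are finite. So is $\Hc(\sigma,\sigma)$, because
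\[
 \Hc(\sigma,\sigma)\le2\Hc(\sigma,\gamma)+\Hc(\rho,\rho),
 \qquad
 \Hc(\rho,\rho)\le C_n\Bigl(1+2\int L\circ T\dd\mu\Bigr).
\]
Hence $t\mapsto\J((1-t)\gamma+t\sigma)$ is a polynomial on $[0,1]$, minimal at $0$. Its derivative there is
\[
 \int F\dd\sigma-\int F\dd\gamma=\int_A(F_n-F)\dd\gamma,
\]
which is negative unless $\gamma(A)=0$.
\end{proof}

\section{Convergence of Nash to Cournot--Nash equilibria}\label{sec:conv}

\subsection{A common form for the two games}
Fix $m=(m_1,\dots,m_N)\in\PP(\X)^N$. In the game $G(m)$, player $i$ chooses $p_i\in\PP_{m_i}(\Z)$ and pays
\[
 g_i(p)=\int\ell\dd p_i+\frac2N\sum_{j\ne i}\Hc(p_i,p_j).
\]
A profile $p=(p_1,\dots,p_N)$ is a \emph{Nash equilibrium} if $g_i(p)\le g_i(q_i,p_{-i})$ for all $i$ and all $q_i\in\PP_{m_i}(\Z)$. Let $\bar m=\frac1N\sum_im_i$ and $\bar p=\frac1N\sum_ip_i$. The potential and the average cost are
\begin{align*}
 \J_N(p)&=\int\ell\dd\bar p+\frac1{N^2}\sum_{i\ne j}\Hc(p_i,p_j),\\
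 \Sc_N(p)&=\int\ell\dd\bar p+\frac2{N^2}\sum_{i\ne j}\Hc(p_i,p_j)=\frac1N\sum_ig_i(p).
\end{align*}
Suppose that $\J_N$ is finite at some profile. Then it has minimizers, by \eqref{eq:tight} and~\ref{F2}. They are Nash equilibria, since by symmetry of $H$, $N\J_N(p)$ is the sum of $g_i(p)$ and of nonnegative terms not involving $p_i$.

In the next two statements, $p^N$ is a profile of an $N$-player game $G(m^N)$, and $\bar m^N\wto\mu$.

\begin{lemma}\label{lem:lower}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\limsup_N\J_N(p^N)<\infty$, then $(\bar p^N)$ is relatively compact.
\item If $\bar p^N\wto\gamma$, then $\gamma\in\PP_\mu(\Z)$ and
\[
 \J(\gamma)\le\liminf_N\J_N(p^N),\qquad\Sc(\gamma)\le\liminf_N\Sc_N(p^N).
\]
\item Under \ref{H3}, $\liminf_N\J_N(p^N)\ge\J_*$. In case of equality, a subsequence of $(\bar p^N)$ converges to a minimizer of $\J$ over $\PP_\mu(\Z)$.
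\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:tight}. In (ii), the first marginal of $\gamma$ is $\lim_N\bar m^N=\mu$. The measure $N^{-2}\sum_{i\ne j}p_i^N\otimes p_j^N$ differs from $\bar p^N\otimes\bar p^N$ by a measure of mass $1/N$, so it converges to $\gamma\otimes\gamma$. Both inequalities now follow from~\ref{F2}. For (iii), if the lower limit is finite, apply (i) and (ii) along a subsequence that realizes it.
\end{proof}

Assume now \ref{H3} and $H\in\Cb(\Y\times\Y)$. Fix a countable base $\mathcal O$ of nonempty open subsets of $\PP(\Z)$, with $\PP(\Z)\in\mathcal O$, and set
\[
 \psi_O(x)=\sup_{\sigma\in O}\varphi(x,\sigma),\qquad O\in\mathcal O.
\]
Each $\psi_O$ is l.s.c.\ by Lemma~\ref{lem:br}. It is $\mu$-integrable, as one sees by integrating the inequality $\psi_O(x)\le\ell(x,y)+2\|H\|_\infty$ against a minimizer of $\J$.

\begin{proposition}\label{prop:nash}
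Assume \ref{H3}, $H\in\Cb(\Y\times\Y)$ and
\begin{equation}\label{eq:lln}
 \int\psi_O\dd\bar m^N\longrightarrow\int\psi_O\dd\mu\qquad\text{for every }O\in\mathcal O.
\end{equation}
If each $p^N$ is a Nash equilibrium, then $(\bar p^N)$ is relatively compact, and all its cluster points are Cournot--Nash equilibria of finite social cost.
\end{proposition}

\begin{proof}
Let $T$ be a best response to $\bar p^N$. Player $i$ may deviate to $q_i=(\mathrm{id},T)_\sharp m_i^N$. Since $H\ge0$, adding the missing term $j=i$ can only raise the cost of this deviation. Therefore
\[
 g_i(p^N)\le g_i(q_i,p^N_{-i})\le\int\Phi(x,T(x),\bar p^N)\dd m_i^N(x)=\int\varphi(x,\bar p^N)\dd m_i^N(x).
\]
Averaging over $i$ gives
\begin{equation}\label{eq:key}
 \Sc_N(p^N)\le\int\psi_O\dd\bar m^N\qquad\text{whenever }\bar p^N\in O.
\end{equation}
As $\J_N\le\Sc_N$, the choice $O=\PP(\Z)$ and Lemma~\ref{lem:lower}(i) give relative compactness.

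Let $\gamma$ be a cluster point, and let $O_1\supset O_2\supset\cdots$ be a neighborhood base of $\gamma$ taken from $\mathcal O$. By Lemma~\ref{lem:lower}(ii), \eqref{eq:key} and~\eqref{eq:lln}, we have $\gamma\in\PP_\mu(\Z)$ and
\[
 \Sc(\gamma)\le\int\psi_{O_k}\dd\mu\qquad\text{for all }k.
\]
For fixed $(x,y)$, the map $\sigma\mapsto\Phi(x,y,\sigma)$ is continuous, so
\[
 \varphi(x,\gamma)\le\lim_k\psi_{O_k}(x)\le\lim_k\sup_{\sigma\in O_k}\Phi(x,y,\sigma)=\Phi(x,y,\gamma).
\]
Minimizing over $y$ shows that $\psi_{O_k}$ decreases pointwise to $\varphi(\cdot,\gamma)$. By dominated convergence,
\[
 \int\Phi(x,y,\gamma)\dd\gamma(x,y)=\Sc(\gamma)\le\int\varphi(x,\gamma)\dd\gamma(x,y)<\infty.
\]
Since $\Phi\ge\varphi$ everywhere, the two are equal $\gamma$-a.e.
\end{proof}

\subsection{Convergence in the open-loop formulation}
An open-loop strategy of player $i$ is a Borel family $(\nu_i^x)_{x\in\X}$, or equivalently, by~\ref{F3}, a plan $p_i=\mu\otimes\nu_i^x$. Because the types are independent, the expectation of~\eqref{eq:game} is $g_i(p)$. So the open-loop game is $G(\mu,\dots,\mu)$, and $\J_N$ is its potential. The outcome of a profile is the random plan
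\[
 \gammab_N=\frac1N\sum_{i=1}^N\delta_{X_i}\otimes\nu_i^{X_i}.
\]
Its terms are independent, and $\E\gammab_N=\bar p$.

\begin{theorem}\label{thm:open}
Assume \ref{H1}--\ref{H4}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $N$, the open-loop potential has minimizers, and they are Nash equilibria. For every sequence of minimizers, a subsequence of $(\gammab_N)$ converges, almost surely and in the narrow topology of random measures, to a deterministic Cournot--Nash equilibrium.
\item If $H\in\Cb(\Y\times\Y)$, every sequence of Nash equilibria has such a subsequence. Moreover, if $\gammab_N\to\gammab$ in the narrow topology of random measures along a sequence of Nash equilibria, then $\gammab$ is almost surely equal to a deterministic Cournot--Nash equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\gamma_*$ minimizes $\J$ over $\PP_\mu(\Z)$, then $\J_N(\gamma_*,\dots,\gamma_*)\le\J_*$. Hence minimizers $p^N$ exist, are Nash equilibria, and satisfy $\J_N(p^N)\le\J_*$. By Lemma~\ref{lem:lower}(iii) and Proposition~\ref{prop:min}, a subsequence of $(\bar p^N)$ converges to a Cournot--Nash equilibrium. Conclude with Lemma~\ref{lem:random}(i).

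(ii) Here $\bar m^N=\mu$, so \eqref{eq:lln} is trivial. Apply Proposition~\ref{prop:nash} and Lemma~\ref{lem:random}.
\end{proof}

\subsection{Convergence in the closed-loop formulation}
For a given $\omega$, a closed-loop strategy $\nu_i\in\PP(\Y)$ is the same thing as a plan $p_i=\delta_{X_i(\omega)}\otimes\nu_i$. So the closed-loop game is $G(\delta_{X_1(\omega)},\dots,\delta_{X_N(\omega)})$, we have $\bar m^N=\mu_N$, and the outcome of a profile is $\gamma_N=\bar p^N$.

\begin{theorem}\label{thm:closed}
Assume \ref{H1}--\ref{H4}. There is an event of probability one on which the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $N$, the closed-loop potential has minimizers, and they are Nash equilibria. For every sequence of minimizers, a subsequence of $(\gamma_N)$ converges narrowly to a Cournot--Nash equilibrium.
\item If $H\in\Cb(\Y\times\Y)$, then for every sequence of Nash equilibria, $(\gamma_N)$ is relatively compact and all its cluster points are Cournot--Nash equilibria.
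\end{enumerate}
\end{theorem}

\begin{proof}
We work on the almost sure event $\{\mu_N\wto\mu\}$.

(i) Let $\gamma_*=\mu\otimes\nu^x$ minimize $\J$ over $\PP_\mu(\Z)$, and consider the random variables
\[
 e_N=\J_N\bigl(\delta_{X_1}\otimes\nu^{X_1},\dots,\delta_{X_N}\otimes\nu^{X_N}\bigr),
 \qquad e=\liminf_Ne_N.
\]
By independence,
\[
 \E e_N=\int\ell\dd\gamma_*+\Bigl(1-\frac1N\Bigr)\Hc(\gamma_*,\gamma_*)\le\J_*.
\]
Fatou's lemma gives $\E e\le\J_*$, while Lemma~\ref{lem:lower}(iii) gives $e\ge\J_*$. Hence, almost surely, $e=\J_*$ and every $e_N$ is finite. On this event minimizers $p^N$ exist, are Nash equilibria, and satisfy $\liminf_N\J_N(p^N)\le e=\J_*$. Conclude with Lemma~\ref{lem:lower}(iii) and Proposition~\ref{prop:min}.

(ii) The strong law of large numbers, applied to the countably many integrable functions $\psi_O$, gives~\eqref{eq:lln} almost surely. Apply Proposition~\ref{prop:nash}.
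\end{proof}

The exceptional event is defined without reference to the chosen equilibria or their limits. In particular, the equilibria need not depend measurably on $\omega$.

\section{Conclusion}\label{sec:concl}

The convergence of arbitrary Nash equilibria does not depend on the potential structure. The proof of Proposition~\ref{prop:nash} never uses the symmetry of $H$. Besides nonnegativity and lower semi-continuity, it asks only that $H$ be bounded and continuous in its second variable. It involves only pure deviations, so it covers equilibria in pure strategies. It also covers approximate equilibria whose average error tends to zero, since that error is simply added to the right side of~\eqref{eq:key}.

The potential is needed for the existence of equilibria and for singular kernels. Even there, the proof uses only a lower bound and one competitor. The argument is qualitative and gives no rate of convergence.

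\appendix
\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence of the potentials}\label{app}

Nothing above depends on this appendix. Here we assume \ref{H1}, \ref{H2} and that $\mu$ is atomless. The $X_i$ are then almost surely distinct, so a profile is determined by its outcome. Define $\J_{\Omega,N}$ on random plans and $\J_{\omega,N}$ on plans by assigning the value $\J_N(p)$ to the outcome of an open-loop, respectively closed-loop, profile $p$, and $+\infty$ to everything else. Define $J_{\omega,N}$ in the same way, allowing only pure closed-loop profiles $p_i=\delta_{(X_i(\omega),y_i)}$. Finally, let $\J_\mu$ equal $\J$ on $\PP_\mu(\Z)$ and $+\infty$ at all other plans, random or not.

Recall that $\mathscr F_N$ $\Gamma$-converges to $\mathscr F$ if $\mathscr F(u)\le\liminf_N\mathscr F_N(u_N)$ whenever $u_N\to u$, and every $u$ has a \emph{recovery sequence} $u_N\to u$ with $\limsup_N\mathscr F_N(u_N)\le\mathscr F(u)$.

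\begin{theorem}\label{thm:gamma}
The functionals $\J_{\Omega,N}$ $\Gamma$-converge to $\J_\mu$ in the narrow topology of random measures. Almost surely, both $\J_{\omega,N}$ and $J_{\omega,N}$ $\Gamma$-converge to $\J_\mu$ in $\PP(\Z)$.
\end{theorem}

\begin{proof}
For the lower bounds, we may pass to a subsequence that realizes the lower limit and has finite values. They then follow from Lemma~\ref{lem:lower}(ii), together with Lemma~\ref{lem:random}(ii) in open loop, and on the event $\{\mu_N\wto\mu\}$ in closed loop.

Recovery sequences are needed only for $\gamma\in\PP_\mu(\Z)$ with $\J(\gamma)<\infty$. In open loop, the outcomes of the profiles $(\gamma,\dots,\gamma)$ form one, by Lemma~\ref{lem:random}(i). In closed loop it suffices to treat $J_{\omega,N}$, since $\J_{\omega,N}\le J_{\omega,N}$.

Fix such a $\gamma$, and let $z_i=(x_i,y_i)$ be the coordinates on $(\Z^\N,\gamma^{\otimes\N})$. Set
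\[
 W_{ij}=\ell(z_i)+H(y_i,y_j),
 \qquad
 U_N=\frac1{N(N-1)}\sum_{\substack{i,j\le N\\ i\ne j}}W_{ij}.
\]
Let $\mathcal G_N$ be the $\sigma$-algebra of Borel sets invariant under permutations of the first $N$ coordinates. These $\sigma$-algebras decrease, and $U_N=\E[W_{12}\mid\mathcal G_N]$ by symmetry. Conditional expectations of an integrable variable along decreasing $\sigma$-algebras converge almost surely and in $L^1$ \cite[Theorem~14.4]{Williams}. So $U_N\to U$ almost surely, with $\E U=\E W_{12}=\J(\gamma)$. Also $\frac1N\sum_{i\le N}\delta_{z_i}\wto\gamma$ almost surely, and Lemma~\ref{lem:lower}(ii) gives
\[
 \J(\gamma)\le\liminf_N\J_N(\delta_{z_1},\dots,\delta_{z_N})
 \le\limsup_N\J_N(\delta_{z_1},\dots,\delta_{z_N})\le U.
\]
Since $\E U=\J(\gamma)$, these are almost surely equalities.

By inner regularity, the convergence of both the empirical measures and the energies holds on a $\sigma$-compact subset of $\Z^\N$ of measure one. Its projection on $\X^\N$ is $\sigma$-compact and has $\mu^{\otimes\N}$-measure one. Thus, for almost every $\omega$, the types $X_i(\omega)$ can be completed by actions $y_i$ to a sequence for which both convergences hold. Consequently, with a metric on $\PP(\Z)\times\mathbb R$ fixed,
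\begin{equation}\label{eq:dist}
 \operatorname{dist}\bigl((\gamma,\J(\gamma)),A_N(\omega)\bigr)\longrightarrow0,
 \qquad
 A_N(\omega)=\{(\sigma,J_{\omega,N}(\sigma)):J_{\omega,N}(\sigma)<\infty\}.
\end{equation}
The set $\{(\gamma,\J(\gamma)):\J_\mu(\gamma)<\infty\}$ is separable, so almost surely \eqref{eq:dist} holds at all points of a fixed countable dense subset. Distance functions are $1$-Lipschitz, so it then holds at every point. This provides all the recovery sequences on a single event of probability one.
\end{proof}

\begin{remark}
Under \ref{H3} and \ref{H4}, Theorem~\ref{thm:gamma} and Proposition~\ref{prop:min} show that, almost surely, \emph{every} cluster point of closed-loop minimizers is a Cournot--Nash equilibrium.

The extra probabilistic input in this appendix reflects what is being proved. Take $\X=\Y$ compact, $L=0$, and $c$ equal to $0$ on the diagonal and $+\infty$ off it. Theorem~\ref{thm:gamma} then says that $N^{-2}\sum_{i\ne j}H(X_i,X_j)\to\Hc(\mu,\mu)$ almost surely, which is the strong law for $U$-statistics with a nonnegative l.s.c.\ kernel. Section~\ref{sec:conv} shows that Theorems~\ref{thm:open} and~\ref{thm:closed} do not need this law.
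\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem{AW} Z.~Artstein and R.~J.-B. Wets. Consistency of minimizers and the SLLN for stochastic programs. \emph{J. Convex Anal.}, 2:1--17, 1995.

\bibitem{Berk} R.~H. Berk. Limiting behavior of posterior distributions when the model is incorrect. \emph{Ann. Math. Statist.}, 37:51--58, 1966.

\bibitem{Bill} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{BC14} A.~Blanchet and G.~Carlier. From Nash to Cournot--Nash equilibria via the Monge--Kantorovich problem. \emph{Philos. Trans. Roy. Soc. A}, 372:20130398, 2014.

\bibitem{BC16} A.~Blanchet and G.~Carlier. Optimal transport and Cournot--Nash equilibria. \emph{Math. Oper. Res.}, 41:125--145, 2016.

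\bibitem{DLR} P.~Dupuis, V.~Laschos, and K.~Ramanan. Large deviations for configurations generated by Gibbs distributions with energy functionals consisting of singular interaction and weakly confining potentials. arXiv:1511.06928.

\bibitem{GZ} D.~Garc\'ia-Zelada. A large deviation principle for empirical measures on Polish spaces: application to singular Gibbs measures on manifolds. arXiv:1703.02680.

\bibitem{Green} E.~J. Green. Continuum and finite-player noncooperative models of competition. \emph{Econometrica}, 52:975--993, 1984.

\bibitem{Hess} C.~Hess. Epi-convergence of sequences of normal integrands and strong consistency of the maximum likelihood estimator. \emph{Ann. Statist.}, 24:1298--1315, 1996.

\bibitem{Housman} D.~Housman. Infinite player noncooperative games and the continuity of the Nash equilibrium correspondence. \emph{Math. Oper. Res.}, 13:488--496, 1988.

\bibitem{KRN} K.~Kuratowski and C.~Ryll-Nardzewski. A general theorem on selectors. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 13:397--403, 1965.

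\bibitem{LR} D.~Lacker and K.~Ramanan. Rare Nash equilibria and the price of anarchy in large static games. \emph{Math. Oper. Res.}, 44:400--422, 2019.

\bibitem{MMP} J.~M. Machado, G.~Mazanti, and L.~Pfeiffer. From Nash to Cournot--Nash equilibria via $\Gamma$-convergence. arXiv:2509.02205, 2025.

\bibitem{MC} A.~Mas-Colell. On a theorem of Schmeidler. \emph{J. Math. Econom.}, 13:201--206, 1984.

\bibitem{MPS} G.~Mazanti, L.~Pfeiffer, and S.~Sadeghi Arjmand. A variational mean field game of controls with free final time and pairwise interactions. arXiv:2602.17447, 2026.

\bibitem{MS} D.~Monderer and L.~S. Shapley. Potential games. \emph{Games Econom. Behav.}, 14:124--143, 1996.

\bibitem{SS} F.~Santambrogio and W.~Shim. A Cucker--Smale inspired deterministic mean field game with velocity interactions. \emph{SIAM J. Control Optim.}, 59:4155--4187, 2021.

\bibitem{Wald} A.~Wald. Note on the consistency of the maximum likelihood estimate. \emph{Ann. Math. Statist.}, 20:595--601, 1949.

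\bibitem{Williams} D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
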